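\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\title[Anosov diffeomorphisms of products: a short proof]
{Anosov diffeomorphisms, negative curvature and rational homology spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neofytidis ruled out transitive Anosov diffeomorphisms with orientable invariant distributions on $M\times N$, where $M$ is negatively curved and $N$ is a rational homology sphere. We give a short proof with no case distinctions. By the pigeonhole principle, an iterate of any homeomorphism of $M\times N$ fixes the cohomology of $M$ in degrees at least two, and by Poincar\'e duality the Ruelle-Sullivan class would have to lie there. Combined with the Lefschetz formula, the same observation removes the transitivity assumption and, for transitive diffeomorphisms, allows any number of negatively curved factors.
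\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed manifold. A diffeomorphism $f\colon X\to X$ is {\em Anosov} if $TX$ is the direct sum of two continuous $df$-invariant subbundles $E^s$ and $E^u$, the {\em invariant distributions}, satisfying
\[
\|df^j|_{E^s}\|\leq C\mu^j \quad\text{and}\quad \|df^{-j}|_{E^u}\|\leq C\mu^j \qquad (j\geq0)
\]
for some $C>0$ and $0<\mu<1$. The smaller of their two ranks is the {\em codimension} of $f$. We call $f$ {\em transitive} if it has a dense orbit. Throughout, manifolds are smooth, closed, connected and of positive dimension, and (co)homology has real coefficients unless we say otherwise. A {\em negatively curved} manifold has dimension at least two and a metric of negative sectional curvature.

A problem of Anosov and Smale~\cite{Smale} is to decide whether Anosov diffeomorphisms occur only on manifolds homeomorphic to infranilmanifolds. Our starting point consists of the following classical restrictions:

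\begin{thm}\label{t:known} \
\begin{itemize}
\item[(a)] {\normalfont(Franks \cite{Fr}, Newhouse \cite{New}).} Anosov diffeomorphisms of codimension one occur only on manifolds homeomorphic to tori.
\item[(b)] {\normalfont(Ruelle-Sullivan \cite{RS}).} Let $f\colon X\to X$ be a transitive Anosov diffeomorphism of codimension $k$ whose invariant distributions are orientable. Then $f^*\alpha=\lambda\alpha$ for some non-zero $\alpha\in H^k(X)$ and some positive real number $\lambda\neq1$.
\end{itemize}
\end{thm}

Yano~\cite{Yano} combined these with the simplicial semi-norm to exclude transitive Anosov diffeomorphisms on negatively curved manifolds. Among products, Gogolev and Rodriguez Hertz~\cite{GH} excluded them on $M\times S^n$ for $n>\dim M$. Gogolev and Lafont~\cite{GL} excluded all Anosov diffeomorphisms on products of an infranilmanifold with negatively curved manifolds of dimensions at least three. The purpose of this note is to give a short proof of the main theorem of~\cite{Neo}:

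\begin{thm}[{Neofytidis \cite[Theorem 1.4]{Neo}}]\label{t:main}
Let $M$ be a negatively curved manifold and $N$ a rational homology sphere. Then there is no transitive Anosov diffeomorphism of $M\times N$ with orientable invariant distributions.
\end{thm}

Besides Theorem~\ref{t:known} and the simplicial semi-norm, the proof in~\cite{Neo} uses Thom's realization theorem, an obstruction to representing homology classes by products, the Hopf property of $\pi_1(M)$, and the finiteness of $\Out(\pi_1(M))$ when $\dim M\geq3$. It treats the cases $\dim M=2$ and $\dim M=\dim N$ separately, and divides the remaining case into three according to the codimension.

We keep only Theorem~\ref{t:known} and the semi-norm, which are the ingredients of Yano's argument. The difference is that we apply the semi-norm to all integral classes at once. This shows that an iterate of $f$ {\em fixes} every class of degree at least two that is pulled back from $M$ (Lemma~\ref{l:fix}). A single cup product then finishes the proof.

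In~\cite[Theorem 1.6]{Neo}, Theorem~\ref{t:main} is extended to several negatively curved factors, provided that each has dimension at least three and that $N$ has zero simplicial volume. It is suggested there that neither condition should be needed. Lemma~\ref{l:fix} allows us to confirm this, and also to remove transitivity from both theorems of~\cite{Neo}:

\begin{thm}\label{t:more}
Let $X=M_1\times\cdots\times M_s\times N$, where the $M_i$ are negatively curved and $N$ is a rational homology sphere.
\begin{itemize}
\item[(a)] There is no transitive Anosov diffeomorphism of $X$ with orientable invariant distributions.
\item[(b)] If $s=1$, or if $\dim M_i\geq3$ for all $i$, then there is no Anosov diffeomorphism of $X$ with orientable invariant distributions, transitive or not.
\end{itemize}
\end{thm}

\begin{cor}\label{c:spheres}
For $N=S^n$, both parts of Theorem~\ref{t:more} hold without the orientability assumption.
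\end{cor}

\begin{rem}
The proof of Theorem~\ref{t:more} counts periodic points and does not use Theorem~\ref{t:known}. Part (a) follows a strategy of Gogolev and Rodriguez Hertz~\cite[Section 3]{GH}: a sphere contributes a factor $0$ or $2$ to the Lefschetz numbers, whereas transitivity forces the leading coefficient in the count of periodic points to be $1$. Bounded Lefschetz numbers, which we meet in part (b), serve as an obstruction in~\cite{Sh} and~\cite[Lemma 4.1]{GL}.
\end{rem}

\subsection*{Outline of the paper}
Sections~\ref{s:norm} and~\ref{s:proof} contain the whole proof of Theorem~\ref{t:main}. The rest concerns the extensions. Section~\ref{s:lefschetz} computes the Lefschetz numbers, and Section~\ref{s:more} derives Theorem~\ref{t:more} and its corollary.

\section{Simplicial semi-norm and iterates}\label{s:norm}

The {\em simplicial semi-norm} $\|z\|_1$ of a class $z\in H_k(X)$ is the infimum of $\sum|t_i|$ over the real singular cycles $\sum t_i\sigma_i$ representing $z$. Directly from the definition, $\|h_*z\|_1\leq\|z\|_1$ for every continuous map $h$. Curvature enters through the next theorem, which comes from the uniform bound on the volumes of geodesic simplices.

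\begin{thm}[Gromov \cite{Gr}, Inoue-Yano \cite{IY}]\label{t:norm}
If $M$ is negatively curved and $k\geq2$, then $\|\cdot\|_1$ is a norm on $H_k(M)$.
\end{thm}

Call a class {\em integral} if it comes from homology with integer coefficients. The integral classes form a lattice in $H_k(M)$, so a ball for any norm contains only finitely many of them. This is the familiar reason why a non-degenerate Thurston norm forces diffeomorphisms to act on homology with finite order; cf.~\cite{Th}. We observe that it is enough to have a norm on the target of a map.

\begin{lem}\label{l:fix}
Let $p\colon X\to M$ be a continuous map from a manifold $X$ to a negatively curved manifold $M$, and let $f$ be a homeomorphism of $X$. Then there is an $l\geq1$ such that $(f^l)^*$ is the identity on $p^*H^k(M)$ for all $k\geq2$.
\end{lem}

\begin{proof}
Choose a basis $z_1,\dots,z_q$ of $\bigoplus_{k\geq2}H_k(X)$ consisting of homogeneous integral classes. For each $i$, the classes $p_*f_*^jz_i$, $j\geq0$, are integral and have norm at most $\|z_i\|_1$. By Theorem~\ref{t:norm}, they take only finitely many values. Hence there are $j\geq0$ and $l\geq1$ with $p_*f_*^{l+j}z_i=p_*f_*^jz_i$ for all $i$. Since $f_*^j$ is invertible, $p_*f_*^l=p_*$ in all degrees $k\geq2$. Dualizing gives $(f^l)^*p^*=p^*$ in these degrees.
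\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $X=M\times N$, $m=\dim M$, $n=\dim N$ and $d=m+n$. Suppose that $f\colon X\to X$ is a transitive Anosov diffeomorphism with orientable invariant distributions. Then $X$ is orientable, and hence so is $M$. Let $A\subset H^*(X)$ be the copy of $H^*(M)$ pulled back by the projection, and let $\nu\in H^n(X)$ be the pullback of a generator of $H^n(N)$. By the K\"unneth formula, every class of $X$ is uniquely of the form $a+b\nu$ with $a,b\in A$.

The group $\pi_1(M)$ is not abelian, so $X$ is not a torus. Theorem~\ref{t:known} therefore gives a non-zero class $\alpha\in H^k(X)$ with
\[
f^*\alpha=\lambda\alpha,\qquad 0<\lambda\neq1,\qquad 2\leq k\leq d-k.
\]
Replacing $f$ by an iterate, and $\lambda$ by the corresponding power, we may assume that $f^*$ is the identity on $H^d(X)$ and, by Lemma~\ref{l:fix}, on $A^k$ and $A^{d-k}$.

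Write $\alpha=a+b\nu$ with $a\in A^k$ and $b\in A^{k-n}$. For every $c\in A^{d-k}$ we have
\[
c\alpha=f^*(c\alpha)=\lambda\, c\alpha,
\]
and so $c\alpha=0$. Since $ca\in A^d=0$, this says that $cb=0$. The degrees of $c$ and $b$ add up to $m$, so Poincar\'e duality for $M$ gives $b=0$. Thus $\alpha\in A^k$ is fixed by $f^*$, which contradicts $\lambda\neq1$. \qed

\section{Periodic points and Lefschetz numbers}\label{s:lefschetz}

\subsection{Periodic points}

Write $\Lambda(f)=\sum_k(-1)^k\tr(f^*|_{H^k(X)})$ for the Lefschetz number. We use three classical facts about an Anosov diffeomorphism $f$; see~\cite[Section 2]{GH} or~\cite[Section 3]{GL}.

\begin{itemize}
\item[(P1)] If $E^u$ is oriented, of rank $u$, and $f$ preserves its orientation, then every fixed point of every $f^j$, $j\geq1$, has index $(-1)^u$. Hence $|\Fix(f^j)|=(-1)^u\Lambda(f^j)$.
\item[(P2)] The diffeomorphism $f$ has infinitely many periodic points.
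\item[(P3)] If $f$ is transitive, then $|\Fix(f^j)|/\rho^j\to1$ as $j\to\infty$, where $\log\rho$ is the topological entropy of $f$.
\end{itemize}

\subsection{Lefschetz numbers of products}

Let $X=M_1\times\cdots\times M_s\times N$ be as in Theorem~\ref{t:more}, with all factors oriented. Number the $M_i$ so that the surfaces among them are $M_1,\dots,M_r$, where $0\leq r\leq s$, and set
\[
\kappa=\chi(N)\,\chi(M_{r+1})\cdots\chi(M_s).
\]
This integer is even, because $\chi(N)=1+(-1)^n$ with $n=\dim N$.

\begin{prop}\label{p:lefschetz}
Every homeomorphism of $X$ has an iterate $g$ for which there are invertible real matrices $T_1,\dots,T_r$ with
\[
\Lambda(g^j)=\kappa\prod_{i=1}^r\bigl(2-\tr T_i^j\bigr)\qquad\text{for all } j\geq1.
\]
\end{prop}

The proof begins by showing that $g^*$ preserves the cohomology of each $M_i$. Related invariance statements are obtained by other means in~\cite[Propositions 4.1 and 5.1]{Neo}.

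\begin{proof}
Let $A_i\subset H^*(X)$ be the copy of $H^*(M_i)$, let $m_i=\dim M_i$, and let $\omega_i$ generate $A_i^{m_i}$. Applying Lemma~\ref{l:fix} to each projection, we find an orientation-preserving iterate $g$ such that $g^*$ is the identity on $A_i^k$ for all $i$ and all $k\neq1$.

By the K\"unneth formula, $A_i^1=\{x\in H^1(X):\omega_ix=0\}$. Since $\omega_i$ is fixed, $g^*$ restricts to an automorphism $T_i$ of $A_i^1$. If $m_i\geq3$, then $(T_ix)y=g^*(xy)=xy$ for all $x\in A_i^1$ and $y\in A_i^{m_i-1}$, so $T_i$ is the identity by Poincar\'e duality. The alternating trace of $(g^*)^j$ on $A_i$ is therefore $2-\tr T_i^j$ for $i\leq r$ and $\chi(M_i)$ for $i>r$. Its alternating trace on the invariant subring $A=A_1\otimes\cdots\otimes A_s$ is the product of these numbers.

As before, $H^*(X)=A\oplus A\nu$, where $\nu$ is the pullback of a generator of $H^n(N)$. Write $g^*\nu=a+t\nu$ with $a\in A^n$ and $t\in\R$, and put $\omega=\omega_1\cdots\omega_s$. Since $\omega a=0$, we have $\omega\nu=g^*(\omega\nu)=t\,\omega\nu$, so $t=1$. Hence $x\mapsto x\nu$ induces a $g^*$-equivariant isomorphism $A\to H^*(X)/A$ that raises degrees by $n$. It follows that $\Lambda(g^j)$ is $1+(-1)^n=\chi(N)$ times the alternating trace on $A$.
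\end{proof}

\section{Proof of Theorem \ref{t:more}}\label{s:more}

Suppose that $f\colon X\to X$ is Anosov with orientable invariant distributions. Then all factors of $X$ are orientable. By (P2), after passing to an iterate we may assume that $f$ preserves the orientation of $E^u$ and has more than $2|\kappa|$ fixed points. After passing to a further iterate, (P1) and Proposition~\ref{p:lefschetz} give
\begin{equation}\label{eq:count}
2|\kappa|<|\Fix(f^j)|=(-1)^u\kappa\prod_{i=1}^r\bigl(2-\tr T_i^j\bigr)\qquad\text{for all } j\geq1.
\end{equation}

\subsection{Proof of (a)}
Assume that the original diffeomorphism is transitive. The conclusion of (P3) passes to iterates, so $|\Fix(f^j)|/\rho^j\to1$ for some $\rho>0$. On the other hand, expanding~\eqref{eq:count} in terms of the eigenvalues of the $T_i$ gives
\[
|\Fix(f^j)|=\sum_{\lambda\in S}c_\lambda\lambda^j,
\]
where $S\subset\C$ is finite and the $c_\lambda$ are integer multiples of $\kappa$. Allowing $c_\rho=0$, we may assume that $\rho\in S$. Let $P(t)=\prod_{\lambda\in S\setminus\{\rho\}}(t-\lambda)=\sum_qb_qt^q$. Then
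\[
\sum_qb_q\,|\Fix(f^{j+q})|=c_\rho P(\rho)\rho^j.
\]
Dividing by $\rho^j$ and letting $j\to\infty$, we obtain $P(\rho)=c_\rho P(\rho)$. Thus $c_\rho=1$, which is impossible because $\kappa$ is even. \qed

\subsection{Proof of (b)}
If no $M_i$ is a surface, then $r=0$ and~\eqref{eq:count} gives $2|\kappa|<|\kappa|$, a contradiction.

It remains to consider $s=r=1$. Here $\kappa=\chi(N)$ is non-zero by~\eqref{eq:count}, so $\kappa=2$ and $\chi(X)=2\chi(M_1)\neq0$. Thus the real Euler class $e(TX)=e(E^s)e(E^u)$ is non-zero. Oriented bundles of odd rank have zero real Euler class~\cite[Section 9]{MS}, so $u$ is even. Now~\eqref{eq:count} reads $4<4-2\tr T_1^j$, that is,
\[
\tr T_1^j<0\qquad\text{for all } j\geq1.
\]
Let $\lambda_1,\dots,\lambda_q$ be the eigenvalues of $T_1$. The positive powers of $(\lambda_1/|\lambda_1|,\dots,\lambda_q/|\lambda_q|)$ come arbitrarily close to the identity of the compact group $(S^1)^q$. So for some $j\geq1$ every $\lambda_i^j$ has positive real part. Then $\tr T_1^j>0$, a contradiction. \qed

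\subsection{Spheres and examples}

\begin{proof}[Proof of Corollary~\ref{c:spheres}]
Let $f$ be an Anosov diffeomorphism of $X=M_1\times\cdots\times M_s\times S^n$, and let $X'\to X$ be the finite normal covering given by the kernel of $\pi_1(X)\to H_1(X;\Z/2)$. This kernel is characteristic, so $f$ lifts to an Anosov diffeomorphism $f'$ of $X'$. Every class in $H^1(X;\Z/2)$ pulls back to zero, so the invariant distributions of $f'$ are orientable. If $f$ is transitive, then so is its lift $f'$, by~\cite[Lemma 3.1]{GH}. Finally, $X'$ is the product of the corresponding coverings of the factors, and a connected finite covering of $S^n$ is again $S^n$. Hence Theorem~\ref{t:more} applies to $f'$.
\end{proof}

\begin{ex}
Let $\Sigma$ and $\Sigma'$ be hyperbolic surfaces. By Corollary~\ref{c:spheres}, the product $\Sigma\times S^2$ has no Anosov diffeomorphism at all; the arguments for this manifold in~\cite{GH,Neo,Neo4} assume transitivity. Likewise, $\Sigma\times\Sigma'\times S^n$ has no transitive Anosov diffeomorphism for any $n\geq1$. The sphere is essential to our argument, which does not decide the question of Gogolev and Lafont~\cite[Section 7.2]{GL} about $\Sigma\times\Sigma'$ itself; see~\cite{Zh} for a partial result.
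\end{ex}

\end{document}
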